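\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}

\title[Fisher-KPP transition fronts via concavity]{Multidimensional Fisher-KPP transition fronts via a concave arrival time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the entire solutions $u_\mu$ of homogeneous Fisher-KPP equations on $\RR^d$ that are generated by finite measures $\mu$ supported in the open unit ball. Alwan, Han, Lin, Tao, and Zlato\v{s} determined, outside a borderline class of measures, which of them are transition fronts and which have bounded width. We give a short proof of their theorem, based on the concavity of the time at which the associated solution of the linearized equation reaches the value 1. The same proof shows that $u_\mu$ is a transition front exactly when the convex hull of the support of $\mu$ misses the origin, which confirms a conjecture of those authors.
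\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with entire solutions $0<u<1$ of
\begin{equation}\label{eq}
u_t=\Delta u+f(u)\qquad\text{on }\RR\times\RR^d,
\end{equation}
where $d\ge1$ and, for some $\gamma>0$, the reaction $f\in C^{1+\gamma}([0,1])$ satisfies the normalized Fisher-KPP conditions
\begin{equation}\label{kpp}
f(0)=f(1)=0,\qquad f'(0)=1,\qquad 0<f(u)\le u\ \text{ on }(0,1).
\end{equation}

The equation goes back to Fisher \cite{Fisher} and to Kolmogorov, Petrovskii, and Piskunov \cite{KPP}. A large family of its entire solutions, indexed by measures, was constructed by Hamel and Nadirashvili \cite{HN} for concave $f\in C^2([0,1])$. Zlato\v{s} \cite{Z1} then gave a construction that does not need concavity. At each point of space these solutions pass from 0 to 1, and one would like to know when this happens across an interface of bounded thickness. Two ways to make the question precise are the \emph{transition fronts} of Berestycki and Hamel \cite{BH} and the solutions with \emph{bounded width} of Zlato\v{s} \cite{Z2}. We use both in the form given in \cite{AHLTZ}.

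Write $B_L(x)$ for the open ball with center $x$ and radius $L$, let $B_L:=B_L(0)$ and $S^{d-1}:=\partial B_1$, and let $B_L(E):=\bigcup_{x\in E}B_L(x)$ for $E\subseteq\RR^d$. Also put
\[
\Omega_{u,\ep}(t):=\{x\in\RR^d:u(t,x)\ge\ep\},\qquad
\Omega'_{u,\ep}(t):=\{x\in\RR^d:u(t,x)\le\ep\}.
\]

\begin{defn}\label{def}
An entire solution $0<u<1$ of \eqref{eq}
\begin{enumerate}[(i)]
\item is a \emph{transition solution} if $u(t,\cdot)$ tends locally uniformly to 0 as $t\to-\infty$ and to 1 as $t\to\infty$;
\item has \emph{bounded width} if
\begin{equation}\label{w1}
\forall\ep\in(0,\tfrac12)\ \ \exists L_\ep<\infty\ \ \forall t\in\RR:\qquad
\Omega_{u,\ep}(t)\subseteq B_{L_\ep}(\Omega_{u,1-\ep}(t));
\end{equation}
\item is a \emph{transition front} if it satisfies \eqref{w1} and
\begin{equation}\label{w2}
\forall\ep\in(0,\tfrac12)\ \ \exists L'_\ep<\infty\ \ \forall t\in\RR:\qquad
\Omega'_{u,1-\ep}(t)\subseteq B_{L'_\ep}(\Omega'_{u,\ep}(t)),
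\end{equation}
and if $\partial\Omega_{u,1/2}(t)\subseteq B_L(\Gamma_t)$ for all $t\in\RR$, where $\Gamma_t$ is a union of at most $n$ rotated graphs of continuous functions $\RR^{d-1}\to\RR$, and $n,L$ do not depend on $t$.
\end{enumerate}
\end{defn}

The solutions that we study are provided by the following existence result. It is \cite[Theorem 1.3(i)]{Z1}, specialized to \eqref{eq} as in \cite[Theorem 1.2(i)]{AHLTZ}.

\begin{thm}[\cite{Z1}]\label{exist}
Let $f$ be as above. For a finite positive non-zero Borel measure $\mu$ on $\RR^d$ with $\supp(\mu)\subseteq B_1$, define
\begin{equation}\label{v}
v_\mu(t,x):=\int_{B_1}e^{-\xi\cdot x+(|\xi|^2+1)t}\,d\mu(\xi).
\end{equation}
Then \eqref{eq} has an entire solution $u_\mu$ with $(u_\mu)_t>0$ and
\begin{equation}\label{sandwich}
h(v_\mu)\le u_\mu\le\min\{v_\mu,1\},
\end{equation}
where $h:[0,\infty)\to[0,1)$ is an increasing function with $h(0)=0$, $h'(0)=1$, and $\lim_{s\to\infty}h(s)=1$.
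\end{thm}

\textit{Remarks.} 1. In particular, $h>0$ on $(0,\infty)$ and $0<u_\mu<1$.
\smallskip

2. For concave $f\in C^2([0,1])$ with $f'(1)<0$, the $u_\mu$ are exactly those entire solutions $0<u<1$ for which $\sup_{|x|\le c|t|}u(t,x)\to0$ as $t\to-\infty$ for some $c>2$ (see \cite{HN,Z1}).
\smallskip

In dimension $d=1$ and for concave reactions, Hamel and Rossi \cite{HR} identified the transition fronts among the solutions from \cite{HN}. The multidimensional problem was taken up by Alwan, Han, Lin, Tao, and Zlato\v{s} \cite{AHLTZ}, and our purpose is to give a short proof of their main theorem. It is stated in terms of the sets
\[
\W_{\alpha,\zeta}:=\{\xi\in\RR^d:\xi\cdot\zeta\ge\alpha|\xi|\}\qquad(\zeta\in S^{d-1},\ \alpha\in[0,1]),
\]
which are cones for $\alpha>0$ and half-spaces for $\alpha=0$.

\begin{thm}[{\cite[Theorem 1.3]{AHLTZ}}]\label{main}
For $f,\mu,u_\mu$ from Theorem \ref{exist}, the following hold.
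\begin{enumerate}[(i)]
\item The solution $u_\mu$ is a transition front and a transition solution with bounded width when
\begin{equation}\label{H1}\tag{H1}
0\notin\supp(\mu)\subseteq\W_{\alpha,\zeta}\quad\text{for some $\zeta\in S^{d-1}$ and $\alpha>0$.}
\end{equation}
\item It is not a transition front and does not have bounded width when
\begin{equation}\label{H2}\tag{H2}
0\in\supp(\mu)\subseteq\W_{\alpha,\zeta}\quad\text{for some $\zeta\in S^{d-1}$ and $\alpha>0$.}
\end{equation}
\item It is a transition solution with bounded width, but is not a transition front, when
\begin{equation}\label{H3}\tag{H3}
\supp(\mu)\not\subseteq\W_{0,\zeta}\quad\text{for all $\zeta\in S^{d-1}$.}
\end{equation}
\end{enumerate}
\end{thm}

This leaves out the measures supported in a half-space $\W_{0,\zeta}$ but in none of the cones. For these, it was conjectured in \cite{AHLTZ} that $u_\mu$ is not a transition front if $0\notin\supp(\mu)$, and the case $0\in\supp(\mu)$ was left open. Our proof settles the question about fronts in both cases, with no additional work.

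\begin{thm}\label{fronts}
For $f,\mu,u_\mu$ from Theorem \ref{exist}, the solution $u_\mu$ is a transition front if and only if it satisfies \eqref{w2}, and this happens if and only if \eqref{H1} holds.
\end{thm}

\textit{Remarks.} 1. By the separation theorem, \eqref{H1} means that $0$ is not in the convex hull of $\supp(\mu)$.
\smallskip

2. We use only \eqref{sandwich} and the continuity of $u_\mu$, so both theorems extend to any reaction for which Theorem \ref{exist} is valid.
\smallskip

3. We do not decide when $u_\mu$ has bounded width in the borderline case with $0\in\supp(\mu)$.
\smallskip

The proof in \cite{AHLTZ} studies $v_\mu$ one time slice at a time. For (ii) it treats an atom at the origin separately, and otherwise follows three pieces of $v_\mu$ along moving points. For (iii) it uses a notion of convex hull of a measure, a further theorem from \cite{Z1}, several results of convex geometry, and five lemmas leading to separate arguments for early and late times. We work instead with a single function of $x$, the time $\tau(x)$ at which $v_\mu(\cdot,x)$ reaches 1. Properties \eqref{w1} and \eqref{w2} say that $\tau$ can be lowered, respectively raised, by 1 within a bounded distance of any point. Since $\tau$ is concave, and Fatou's lemma relates its growth to $\supp(\mu)$, each part of the theorem then takes one short argument.

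Several ingredients have precedents. The use of \eqref{sandwich} to pass from $u_\mu$ to $v_\mu$ comes from \cite{Z1,AHLTZ}, and our proof of (i) is essentially that of \cite[Section 2]{AHLTZ}, written in terms of $\tau$. Wang \cite{Wang} described level sets of bistable and ignition entire solutions as graphs of $t$ over $x$, with concave blow-down limits. For solutions generated by measures on $S^{d-1}$, Guo, Wang, and Zhou \cite{GWZ} confined each level set to a region where the logarithm of the analog of \eqref{v} is bounded; compare \eqref{strip} below. Finally, the convexity of Laplace transforms and the link between their growth and the support of the measure are classical (see, e.g., \cite{BN}), and Lemma \ref{fatou} is an instance of this link.

Section \ref{s:tau} introduces $\tau$. Sections \ref{s:i}--\ref{s:iii} treat the three parts of Theorem \ref{main}, with Theorem \ref{fronts} obtained along with the first.

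\section{The arrival time}\label{s:tau}

From now on $u:=u_\mu$ and $v:=v_\mu$. The function $v$ is smooth and positive, and \eqref{v} gives $1\le(\ln v)_t\le2$. Hence for each $x\in\RR^d$ there is a unique $\tau(x)\in\RR$ with $v(\tau(x),x)=1$, and
\begin{equation}\label{between}
\ln v(t,x)\ \text{ lies between }\ t-\tau(x)\ \text{ and }\ 2(t-\tau(x)).
\end{equation}
As an integral of exponentials of linear functions, $v$ is convex in $(t,x)$. So the set $\{v\le1\}=\{(t,x):t\le\tau(x)\}$ is convex, which means that \emph{$\tau$ is concave}. In particular, $\tau$ is continuous.

For $\ep\in(0,\frac12)$, choose an integer $M_\ep\ge1$ with $e^{-M_\ep}<\ep$ and $h(e^{M_\ep})>1-\ep$. Then \eqref{sandwich} and \eqref{between} yield
\begin{equation}\label{strip}
u(t,x)<\ep\ \text{ if }t\le\tau(x)-M_\ep,\qquad
u(t,x)>1-\ep\ \text{ if }t\ge\tau(x)+M_\ep.
\end{equation}
Since $\tau$ is locally bounded, $u$ is always a transition solution.

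We say that $\tau$ \emph{descends} if there is $L<\infty$ such that each ball $B_L(x)$ contains a point $y$ with $\tau(y)\le\tau(x)-1$. We say that $\tau$ \emph{ascends} if the same holds with $\tau(y)\ge\tau(x)+1$ instead.

\begin{lem}\label{dict}
Property \eqref{w1} holds if and only if $\tau$ descends, and property \eqref{w2} holds if and only if $\tau$ ascends.
\end{lem}

\begin{proof}
Suppose that $\tau$ descends and $u(t,x)\ge\ep$. After $2M_\ep$ steps from $x$ we reach a point $y\in B_{2M_\ep L}(x)$ with $\tau(y)\le\tau(x)-2M_\ep$. By \eqref{strip} we have $t>\tau(x)-M_\ep\ge\tau(y)+M_\ep$, and so $u(t,y)>1-\ep$. This proves \eqref{w1}. Symmetrically, if $\tau$ ascends and $u(t,x)\le1-\ep$, we find $y\in B_{2M_\ep L}(x)$ with $t<\tau(x)+M_\ep\le\tau(y)-M_\ep$. Then $u(t,y)<\ep$, which proves \eqref{w2}.

For the converses, let $\ep:=\frac12h(e^{-6})\in(0,\frac12)$, take any $x$, and let $t:=\tau(x)-2$. By \eqref{sandwich} and \eqref{between},
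\begin{align*}
\tau(y)\ge\tau(x)-1\quad&\Longrightarrow\quad u(t,y)\le e^{-1}<1-\ep,\\
\tau(y)\le\tau(x)+1\quad&\Longrightarrow\quad u(t,y)\ge h(e^{-6})>\ep.
\end{align*}
Taking $y=x$ shows that $\ep<u(t,x)<1-\ep$. So \eqref{w1} provides $y\in B_{L_\ep}(x)$ with $u(t,y)\ge1-\ep$, which forces $\tau(y)<\tau(x)-1$. Likewise, \eqref{w2} provides $y\in B_{L'_\ep}(x)$ with $u(t,y)\le\ep$, which forces $\tau(y)>\tau(x)+1$.
\end{proof}

\begin{lem}\label{fatou}
Let $c,C\ge0$, and let $x_n\in\RR^d$ satisfy $\tau(x_n)\ge cn-C$ for all $n\ge1$. If $z$ is a limit point of the sequence $x_n/n$, then $\xi\cdot z\ge c$ for all $\xi\in\supp(\mu)$.
\end{lem}

\begin{proof}
For $\xi\in B_1$ we have $(|\xi|^2+1)\tau(x_n)\ge cn-2C$, so
\[
1=v(\tau(x_n),x_n)\ge e^{-2C}\int_{B_1}e^{n(c-\xi\cdot x_n/n)}\,d\mu(\xi).
\]
Along a subsequence with $x_n/n\to z$, the integrand tends to $\infty$ on the open set $\{\xi:\xi\cdot z<c\}$. By Fatou's lemma this set is $\mu$-null, so it does not meet $\supp(\mu)$.
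\end{proof}

\begin{lem}\label{asc}
If $\tau$ ascends, then \eqref{H1} holds.
\end{lem}

\begin{proof}
After $n$ steps from the origin we reach $x_n\in B_{nL}$ with $\tau(x_n)\ge\tau(0)+n$. The bounded sequence $x_n/n$ has a limit point $z$, and Lemma \ref{fatou} gives $\xi\cdot z\ge1>|\xi|$ for all $\xi\in\supp(\mu)$. This implies \eqref{H1} with $\zeta:=z/|z|$ and $\alpha:=1/|z|\in(0,1)$.
\end{proof}

\section{Proof of Theorems \ref{main}(i) and \ref{fronts}}\label{s:i}

Assume \eqref{H1}. Then $\xi\cdot\zeta$ is positive on the compact set $\supp(\mu)$, so a large multiple $z$ of $\zeta$ satisfies $\xi\cdot z\ge2\ge|\xi|^2+1$ there. By \eqref{v} we have $v(\tau(x)+s,x+sz)\le v(\tau(x),x)=1$ for $s\ge0$, that is,
\begin{equation}\label{slope}
\tau(x+sz)\ge\tau(x)+s\qquad\text{for all $x\in\RR^d$ and $s\ge0$.}
\end{equation}
In particular, $\tau(x+z)\ge\tau(x)+1$ and $\tau(x-z)\le\tau(x)-1$. Thus $\tau$ both ascends and descends, and Lemma \ref{dict} yields \eqref{w1} and \eqref{w2}.

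Let $\Gamma_t:=\{x:\tau(x)=t\}=\{x:v(t,x)=1\}$. By \eqref{slope} and the continuity of $\tau$, each line parallel to $\zeta$ meets $\Gamma_t$ exactly once. So $\Gamma_t$ is a graph over $\zeta^\perp$, and this graph is continuous by the implicit function theorem because $\zeta\cdot\nabla v<0$. If $x\in\partial\Omega_{u,1/2}(t)$, then $u(t,x)=\frac12$, and \eqref{strip} gives $|t-\tau(x)|<M_{1/4}$. By \eqref{slope}, we then have $x+sz\in\Gamma_t$ for some $|s|<M_{1/4}$. Hence $\partial\Omega_{u,1/2}(t)\subseteq B_{M_{1/4}|z|}(\Gamma_t)$, and $u$ is a transition front. This proves Theorem \ref{main}(i).

Conversely, a transition front satisfies \eqref{w2} by definition, and \eqref{w2} implies \eqref{H1} by Lemmas \ref{dict} and \ref{asc}. This proves Theorem \ref{fronts}. \qed

\section{Proof of Theorem \ref{main}(ii)}\label{s:ii}

Assume \eqref{H2}. Transition fronts have bounded width, so by Lemma \ref{dict} it suffices to show that $\tau$ does not descend. Suppose that it does, with constant $L$, and let $z:=\frac L\alpha\zeta$. Given $x\in\RR^d$, pick $y\in B_L(x+z)$ with $\tau(y)\le\tau(x+z)-1$. For each $\xi\in\supp(\mu)\subseteq\W_{\alpha,\zeta}$,
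\[
\xi\cdot(y-x)\ge\xi\cdot z-L|\xi|\ge0.
\]
Hence $v(\tau(x),y)\le v(\tau(x),x)=1$, and therefore
\[
\tau(x)\le\tau(y)\le\tau(x+z)-1.
\]
So $\tau$ also ascends. Lemma \ref{asc} now gives $0\notin\supp(\mu)$, contrary to \eqref{H2}. \qed

\section{Proof of Theorem \ref{main}(iii)}\label{s:iii}

Assume \eqref{H3}. Then \eqref{H1} fails because $\W_{\alpha,\zeta}\subseteq\W_{0,\zeta}$, so $u$ is not a transition front by Theorem \ref{fronts}.

To prove that $u$ has bounded width, we first note that there is an integer $R\ge1$ such that
\[
\tau(R\zeta)\le\tau(0)-1\qquad\text{for all }\zeta\in S^{d-1}.
\]
Otherwise each $n\ge1$ would admit $\zeta_n\in S^{d-1}$ with $\tau(n\zeta_n)>\tau(0)-1$. Lemma \ref{fatou} with $c=0$ would then give $\supp(\mu)\subseteq\W_{0,\zeta}$ for a limit point $\zeta\in S^{d-1}$ of the $\zeta_n$, contrary to \eqref{H3}.

Now write any $x\in\RR^d$ as $x=r\zeta$ with $r\ge0$ and $\zeta\in S^{d-1}$. The concave function $s\mapsto\tau(s\zeta)$ has non-increasing increments, so
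\[
\tau(x+R\zeta)-\tau(x)\le\tau(R\zeta)-\tau(0)\le-1.
\]
Thus $\tau$ descends, and the transition solution $u$ has bounded width by Lemma \ref{dict}. \qed

\end{document}
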